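\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf Separable Permutations and\\ Separation of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wei proved that for a separable permutation $\pi$ the rank generating
functions of the weak order intervals $[\id,\pi]$ and $[\pi,w_0]$
multiply to $[n]!$. We give a short, self-contained proof that
decomposes neither interval. Give the inversions of $\pi$ weight $x$
and all other pairs weight $y$. A single recursion shows that the
weighted inversion polynomial of the whole symmetric group is a
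polynomial in $x$ times a polynomial in $y$. The factors are then
forced to be the two rank generating functions, and Wei's theorem is
the case $x=y$.
\end{abstract}

\section{Introduction and Definitions}

We write an element $w$ of the symmetric group $\sn$ as the word
$w(1)\cdots w(n)$. Its \emph{inversion set} is the set of pairs of
letters
\[ I(w)=\{(a,b)\colon a<b \text{ and $b$ precedes $a$ in $w$}\}, \]
and its \emph{length} is $\ell(w)=|I(w)|$. In the \emph{weak order},
$v$ covers $u$ when $v$ is obtained by exchanging two adjacent letters
that increase in $u$. The least element is $\id=12\cdots n$ and the
greatest is $w_0=n\cdots21$. The intervals $\Lambda_\pi=[\id,\pi]$ and
$V_\pi=[\pi,w_0]$ have rank generating functions
\[ F(\Lambda_\pi,q)=\sum_{w\le\pi}q^{\ell(w)},\qquad
   F(V_\pi,q)=\sum_{w\ge\pi}q^{\ell(w)-\ell(\pi)}. \]
The $n$ ways of inserting the letter $n$ into an element of
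$\mathfrak S_{n-1}$ create $0,1,\dots,n-1$ inversions, so
\[ F(\sn,q)=\sum_{w\in\sn}q^{\ell(w)}
   =\prod_{i=1}^n(1+q+\cdots+q^{i-1})=:[n]!. \]

A permutation is \emph{separable} if no four of its letters, read from
left to right, are in the same relative order as $2413$ or $3142$. Our
subject is the identity
\begin{equation}\label{wei}
F(\Lambda_\pi,q)\,F(V_\pi,q)=[n]!\qquad(\pi\in\sn\text{ separable}),
\end{equation}
conjectured by Stanley and proved by Wei \cite[Thm.~3.1]{wei}. We prove
it by studying
\[ G_\pi(x,y)=\sum_{w\in\sn}
   x^{|I(w)\cap I(\pi)|}\;y^{|I(w)\setminus I(\pi)|}. \]
Clearly $G_\pi(q,q)=[n]!$. We show that for separable $\pi$,
\begin{equation}\label{two}
G_\pi(x,y)=F(\Lambda_\pi,x)\,F(V_\pi,y).
\end{equation}

Figure 1 shows the idea. Sort the elements of $\sn$ into a table
according to their two exponents. For every $\pi$, the row through
$\pi$ is $\Lambda_\pi$ and the column through $\pi$ is $V_\pi$. So it
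is enough to show that the matrix of cell sizes has rank one, and this
can be done without mentioning the weak order.
\[
\begin{array}{c|ccc}
 & x^0 & x^1 & x^2\\ \hline
y^0 & 123 & 213 & \mathbf{231}\\
y^1 & 132 & 312 & 321
\end{array}
\]
\begin{center}
Figure 1. The terms of $G_{231}=(1+x+x^2)(1+y)$
\end{center}

The earlier proofs of \eqref{wei} apply induction to the intervals.
They cut $\pi$ into two blocks and use four recursions, one for each
interval and each order of the blocks. Wei obtains the two for
$\Lambda_\pi$ from a theorem of Bj\"orner and Wachs and a $q$-count of
linear extensions, and the two for $V_\pi$ by complementation and the
substitution $q\mapsto q^{-1}$. Gaetz and Gao \cite[\S4]{gg1}, who
extend \eqref{wei} to finite Weyl groups, obtain them from inversion
sets, after computing the generating function of a fiber of parabolic
restriction. We keep the cut into blocks and, like Gaetz and Gao, work
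with inversion sets. But we need only one recursion, we never evaluate
the factor that occurs in it, and the other order of the blocks amounts
to interchanging $x$ and $y$. The conclusion \eqref{two} is also
stronger.

The polynomial $G_\pi$ has antecedents. Its exponents are graphical
inversion numbers in the sense of Foata and Zeilberger \cite{fz}. Our
recursion is the classical decomposition of a permutation into two
subwords and a shuffle. With one weight for each node of a binary tree,
that decomposition underlies the ranking model of Meek and Meil\u{a}
\cite{mm}. Adenbaum and Grinberg \cite{ag} study
$\sum_w X^{\ell(w)}Y^{\ell(w^{-1}\pi)}$, which equals
$Y^{\ell(\pi)}G_\pi(X/Y,XY)$, and prove for separable $\pi$ that it is
unchanged when $\pi$ is replaced by $\pi^{-1}$. What appears to be new
here is the identity \eqref{two} and its use in proving \eqref{wei}.

We need two operations on words. The \emph{direct sum}
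$\alpha\oplus\beta$ of $\alpha\in\mathfrak S_m$ and
$\beta\in\mathfrak S_{n-m}$ is $\alpha$ followed by $\beta$, with $m$
added to each letter of $\beta$. If it is separable, then so are
$\alpha$ and $\beta$. The \emph{reverse} $\pi^r$ is $\pi$ read from
right to left. Reversal interchanges $2413$ and $3142$, so it preserves
separability. Each pair $a<b$ lies in exactly one of $I(\pi)$ and
$I(\pi^r)$, so
\begin{equation}\label{rev}
G_{\pi^r}(x,y)=G_\pi(y,x).
\end{equation}

The proof of \eqref{wei} and \eqref{two} occupies Sections \ref{prelim}
and \ref{main} and uses no outside result. The remaining subsections
recover Wei's bijection and explicit formulas.

\section{Preliminary Results}\label{prelim}

Both lemmas below are standard (compare \cite[Prop.~3.1.3]{bb} and
\cite{bbl}). We include their proofs.

\begin{lemma}\label{contain}
We have $u\le v$ if and only if $I(u)\subseteq I(v)$.
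\end{lemma}

\begin{proof}
Going up by a cover adds one pair to the inversion set, which gives one
direction. Conversely, let $I(u)\subseteq I(v)$ and $u\ne v$. Some two
adjacent letters $ab$ of $u$ occur in the opposite order in $v$. Here
$a<b$, since otherwise $(b,a)\in I(u)\setminus I(v)$. Exchanging them
gives a cover of $u$ with inversion set
$I(u)\cup\{(a,b)\}\subseteq I(v)$. Repeat until $v$ is reached.
\end{proof}

\begin{lemma}\label{cut}
If $\pi=a_1\cdots a_n$ is separable and $a_1<a_n$, then
$\pi=\alpha\oplus\beta$ for some $\alpha\in\mathfrak S_m$ and
$\beta\in\mathfrak S_{n-m}$ with $1\le m<n$.
\end{lemma}

\begin{proof}
Let $m$ be the last index with $a_m\le a_1$; then $m<n$. Suppose that
$a_i>a_j$ for some $i\le m<j$. Then $a_m\le a_1<a_j<a_i$, so $1<i<m$
and $a_1a_ia_ma_j$ has the forbidden order $2413$. Hence the first $m$
letters of $\pi$ are the $m$ smallest.
\end{proof}

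\begin{proposition}\label{split}
If $\pi\in\sn$ is separable, then $G_\pi(x,y)=A(x)B(y)$ for some
polynomials $A$ and $B$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ we have $G_\pi=1$. For $n>1$, by
\eqref{rev} we may assume that the first letter of $\pi$ is less than
the last. Write $\pi=\alpha\oplus\beta$ as in Lemma \ref{cut}, and call
the letters $1,\dots,m$ \emph{small} and the others \emph{large}.

To specify $w\in\sn$ is to choose, independently, its subword
$w'\in\mathfrak S_m$ of small letters, its subword
$w''\in\mathfrak S_{n-m}$ of large letters (each lowered by $m$), and
the $m$-element set $S$ of positions of the small letters. The
inversions of $w$ between two small letters are those of $w'$, and such
a pair lies in $I(\pi)$ exactly when it lies in $I(\alpha)$. The same
holds for two large letters, with $w''$ and $\beta$. An inversion of
$w$ between a small and a large letter never lies in $I(\pi)$, and the
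number $c(S)$ of these inversions depends only on $S$. Therefore
\begin{equation}\label{rec}
G_{\alpha\oplus\beta}(x,y)=G_\alpha(x,y)\,G_\beta(x,y)\sum_S y^{c(S)}.
\end{equation}
The first two factors have the required form by induction, and the
third involves only $y$.
\end{proof}

\section{Main Results}

\subsection{Main Theorem}\label{main}

\begin{theorem}\label{thm}
For every separable $\pi\in\sn$ we have
$G_\pi(x,y)=F(\Lambda_\pi,x)F(V_\pi,y)$. In particular,
\[ F(\Lambda_\pi,q)\,F(V_\pi,q)=F(\sn,q)=[n]!. \]
\end{theorem}

\begin{proof}
Put $k=\ell(\pi)$. By Lemma \ref{contain}, the term of $w$ in $G_\pi$
has $y$-degree $0$ exactly when $w\le\pi$, and it is then
$x^{\ell(w)}$. It has $x$-degree $k$ exactly when $w\ge\pi$, and it is
then $x^ky^{\ell(w)-k}$. Both happen only for $w=\pi$.

By Proposition \ref{split}, $G_\pi=A(x)B(y)$ with $A(x)=\sum A_ix^i$
and $B(y)=\sum B_jy^j$. Taking the coefficients of $y^0$, of $x^k$, and
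of $x^ky^0$ gives
\[ F(\Lambda_\pi,x)=B_0\,A(x),\qquad F(V_\pi,y)=A_k\,B(y),\qquad
   1=A_kB_0. \]
Hence $F(\Lambda_\pi,x)F(V_\pi,y)=A(x)B(y)=G_\pi(x,y)$. Now set
$x=y=q$.
\end{proof}

\subsection{The Bijection $\Lambda_\pi\times V_\pi\to\sn$}

Wei also gave a bijective companion to \eqref{wei}
\cite[Thm.~3.2]{wei}. The induction below is the one used for
surjectivity there and in \cite[Thm.~3]{gg2}. Written as a chain of
equivalences, it gives injectivity as well. Products are compositions,
so $uw$ is obtained from the word $w$ by renaming each letter $a$ as
$u(a)$.

\begin{theorem}
If $\pi\in\sn$ is separable, then $(u,v)\mapsto u^{-1}v$ is a bijection
from $\Lambda_\pi\times V_\pi$ to $\sn$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Reversal is
right multiplication by $w_0$, and it turns the weak order upside down
by Lemma \ref{contain}. Thus $(u,v)\mapsto(v^r,u^r)$ is a bijection
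$\Lambda_\pi\times V_\pi\to\Lambda_{\pi^r}\times V_{\pi^r}$, and it
replaces $w=u^{-1}v$ by $w_0w^{-1}w_0$. The statements for $\pi$ and
$\pi^r$ are therefore equivalent, and we may assume
$\pi=\alpha\oplus\beta$ as in Lemma \ref{cut}.

Given $w\in\sn$, we must show that exactly one $u$ satisfies
$u\le\pi\le uw$. Use primes as in the proof of Proposition \ref{split}.
By Lemma \ref{contain}, $u\le\pi$ means that $u=u'\oplus u''$ with
$u'\le\alpha$ and $u''\le\beta$, while $v\ge\pi$ means that
$v'\ge\alpha$ and $v''\ge\beta$. For $u=u'\oplus u''$ we have
$(uw)'=u'w'$ and $(uw)''=u''w''$. So the conditions on $u'$ and $u''$
are
\[ u'\le\alpha\le u'w' \quad\text{and}\quad u''\le\beta\le u''w'', \]
and each has exactly one solution by induction.
\end{proof}

\subsection{Explicit Formulas for the Two Factors}

Lemma \ref{cut}, applied to $\pi$ or to $\pi^r$, cuts a separable
permutation with $n>1$ into two nonempty pieces. The letters of the
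left piece are either all smaller than those of the right piece (a
\emph{positive} cut) or all larger (a \emph{negative} cut). Continue
cutting until only single letters remain. The cuts are the internal
nodes of a \emph{separating tree} of $\pi$ \cite{bbl}. For a cut $t$,
let $n_t$ be the number of letters in the word being cut, and $m_t$ the
number in its left piece. Write $\qbin nm_q=[n]!/([m]!\,[n-m]!)$.

\begin{corollary}
For separable $\pi$ and any separating tree of $\pi$,
\[ F(\Lambda_\pi,q)=\prod_{t\text{ negative}}\qbin{n_t}{m_t}_q,\qquad
   F(V_\pi,q)=\prod_{t\text{ positive}}\qbin{n_t}{m_t}_q. \]
\end{corollary}

\begin{proof}
The derivation of \eqref{rec} applies to any direct sum. Taking
$\alpha$ and $\beta$ to be identities shows that
$\sum_Sy^{c(S)}=\qbin nm_y$. Repeated use of \eqref{rec} and
\eqref{rev} now gives
\[ G_\pi(x,y)=\prod_{t\text{ negative}}\qbin{n_t}{m_t}_x\;
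              \prod_{t\text{ positive}}\qbin{n_t}{m_t}_y, \]
a special case of the normalizing constant in \cite{mm}. Compare this
with Theorem \ref{thm} at $y=0$ and at $x=0$. All the binomial
coefficients and both rank generating functions have constant term $1$,
so the formulas follow.
\end{proof}

Cancelling $[n_t]!$ whenever $t$ has the same sign as its parent gives
the quotients of factorials in \cite[Thm.~3.5]{wei}. The $q$-binomial
coefficients are symmetric and unimodal, and so is any product of
symmetric unimodal polynomials with nonnegative coefficients
\cite{stanley}. Hence, as in \cite{wei}, both intervals are
rank-symmetric and rank-unimodal.

We close with a question. The proof of Theorem \ref{thm} uses
separability only to know that the coefficient matrix of $G_\pi$ has
rank one. Thus rank one always implies $|\Lambda_\pi|\,|V_\pi|=n!$. By
a theorem of Sidorenko \cite{sid}, in the form given in
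\cite[\S4.1]{gg2}, this equality holds only for separable $\pi$. So the
matrix has rank one exactly when $\pi$ is separable. What does its rank
measure for other permutations?

\begin{thebibliography}{99}

\bibitem{ag} B. Adenbaum and D. Grinberg, The $q$-Poincar\'e sum and
separability in a Coxeter group, arXiv:2611.07365 (2026).

\bibitem{bb} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter
Groups}, Springer, New York, 2005.

\bibitem{bbl} P. Bose, J. Buss and A. Lubiw, Pattern matching for
permutations, \emph{Inform.\ Process.\ Lett.}\ \textbf{65} (1998),
277--283.

\bibitem{fz} D. Foata and D. Zeilberger, Graphical major indices,
\emph{J. Comput.\ Appl.\ Math.}\ \textbf{68} (1996), 79--101.

\bibitem{gg1} C. Gaetz and Y. Gao, Separable elements in Weyl groups,
\emph{Adv.\ in Appl.\ Math.}\ \textbf{113} (2020); arXiv:1905.09331.

\bibitem{gg2} C. Gaetz and Y. Gao, Separable elements and splittings of
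Weyl groups, \emph{Adv.\ Math.}\ \textbf{374} (2020); arXiv:1911.11172.

\bibitem{mm} C. Meek and M. Meil\u{a}, Recursive inversion models for
permutations, in \emph{Advances in Neural Information Processing
Systems 27}, 2014, pp.\ 631--639.

\bibitem{sid} A. Sidorenko, Inequalities for the number of linear
extensions, \emph{Order} \textbf{8} (1991), 331--340.

\bibitem{stanley} R. Stanley, Log-concave and unimodal sequences in
algebra, combinatorics, and geometry, \emph{Ann.\ New York Acad.\
Sci.}\ \textbf{576} (1989), 500--535.

\bibitem{wei} F. Wei, The weak Bruhat order and separable permutations,
arXiv:1009.5740 (2010), whose numbering we follow. Published as Product
decompositions of the symmetric group induced by separable
permutations, \emph{European J. Combin.}\ \textbf{33} (2012), 572--582.

\end{thebibliography}
\end{document}
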